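\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Short Proof of an Almost Product Evaluation\\ of Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hankel determinants of the binomial coefficients $\binom{3k+1}{k}$, and of a family of
polynomials having these numbers as constant terms, were evaluated as almost products by
E\u{g}ecio\u{g}lu, Redmond and Ryavec. Their proof establishes a differential equation for the
determinant through a long calculation.

We prove the full polynomial evaluation with one column operation. The operation comes from the
fact that the three residues of a negative power of a cubic add up to zero. No determinant is
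differentiated, no earlier Hankel evaluation is used, and every step can be checked by hand. The
differential equation follows as a corollary, and the argument extends to a family with two
parameters.
\end{abstract}

\section{Introduction}

The Hankel determinants of a sequence $a_0,a_1,\ldots$ are the $(n+1)\times(n+1)$ determinants
\[
H_n=\det[a_{i+j}]_{0\le i,j\le n}.
\]
Many of them factor completely, and methods for finding such factorizations are surveyed by
Krattenthaler \cite{K99}. For example, if $a_k=\binom{3k+2}{k}$ then $H_n=h_0h_1\cdots h_n$, where
\begin{equation}\label{h}
h_n=\frac{(6n+4)!\,(2n+1)!}{2\,(4n+2)!\,(4n+3)!}
\end{equation}
(see \cite{ERR01,GX}). The neighboring sequence $a_k=\binom{3k+1}{k}$ behaves differently. Its
determinants begin
\[
1,\qquad 5,\qquad 2\cdot 37,\qquad 2\cdot 1579,
\]
with prime factors too large for a formula of that kind.

E\u{g}ecio\u{g}lu, Redmond and Ryavec \cite{ERR} showed that this determinant is an \emph{almost
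product}, in this instance a sum of $n+1$ products. They worked with the polynomials
\begin{equation}\label{ak}
a_k(x)=\sum_{m=0}^k\binom{3k+1-m}{k-m}x^m,
\qquad H_n(x)=\det[a_{i+j}(x)]_{0\le i,j\le n},
\end{equation}
which they call the $(3,1)$-case. Their main theorem \cite[Theorem 2]{ERR} is
\begin{equation}\label{main}
H_n(x)=(-1)^n\prod_{i=1}^n\frac{(6i-3)!\,(3i+2)!\,(2i-1)!}{(4i-1)!\,(4i+1)!\,(3i-2)!}
\;\sum_{i=0}^n\frac{n!\,(3n+i+2)!\,2^i(x-3)^i}{(3n+2)!\,(n-i)!\,(2i+1)!}.
\end{equation}

The proof in \cite{ERR} derives a second order differential equation for $H_n(x)$. It requires two
convolution identities, trace calculations involving three auxiliary determinants, separate
evaluations at special points, and a third identity obtained by an existence argument. The same
authors later replaced the traces by multilinear $\gamma$-operators \cite{ERRgamma}, and applied
these to a related family with constant terms $\binom{3k}{k}$ \cite{ERR30}. This shortens the
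calculations, but the method still passes through three identities, auxiliary determinants and a
differential equation. We know of no earlier proof of (\ref{main}) by another route.

The purpose of this paper is to prove (\ref{main}) directly. There are three steps.
\begin{enumerate}
\item[(I)] Write $a_k(x)=L(w^k)$, where $w=(1+z)^3/z$ and $L$ takes a weighted constant term.
\item[(II)] Regard the sum in (\ref{main}) as a polynomial in $z=2-2x$, and show by the residue
theorem that its product with $z^{n+1}$ has the form $A(w)+zB(w)$.
\item[(III)] Combine two consecutive polynomials from (II) to clear the last column of the Hankel
matrix above the diagonal.
\end{enumerate}
The entry left on the diagonal is $H_n(x)/H_{n-1}(x)$, so the product and the sum in (\ref{main})
are obtained together.

The complete proof consists of Section \ref{case31} and the two short appendices. In Section
\ref{consequences} we recover the differential equation and the product evaluations at special
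points. Section \ref{remarks} identifies the ideas taken from earlier work, and Section
\ref{additional} applies the proof to other determinants.

\section{The $(3,1)$-case}\label{case31}

\subsection{Two lemmas}

We treat $x$ as an indeterminate and take all coefficients in the field $\mathbb{Q}(x)$. The symbol
$[z^k]$ extracts the coefficient of $z^k$ from an expansion at $z=0$. Put $\xi=2-2x$ and
\begin{align*}
w=w(z)&=\frac{(1+z)^3}{z}=\frac1z+3+3z+z^2,\\
v&=\frac{(1-2z)(1+\xi z/2)}{z}=\frac1z+\Big(\frac\xi2-2\Big)-\xi z .
\end{align*}
For a Laurent polynomial $f$ in $z$, let
\[
L(f)=[z^0]\;f(z)\,\frac{(1+z)^2}{1+\xi z/2}.
\]

\begin{lemma}\label{moments}
For $k\ge0$ we have $L(w^k)=a_k(x)$ and $L(vw^k)=0$.
\end{lemma}

Next we normalize the sum in (\ref{main}) to a monic polynomial of degree $n$:
\begin{equation}\label{phi}
\phi_n(z)=\frac{(2n+1)!}{(4n+2)!}\sum_{i=0}^n(-1)^{n-i}
\frac{(3n+i+2)!}{(n-i)!\,(2i+1)!}\,(z+4)^i .
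\end{equation}
Thus $\phi_0=1$, $\phi_1=z+3$ and $\phi_2=z^2+6z+\frac{26}{3}$. Let $R_n(z)=z^{n+1}\phi_n(z)$.

\begin{lemma}\label{module}
For $n\ge0$ we have $\phi_n(0)=h_n$, and there are polynomials $A_n,B_n$ with rational coefficients
such that
\[
R_n(z)=A_n(w)+zB_n(w).
\]
\end{lemma}

For instance, $R_1=z^3+3z^2=-1+z(w-3)$. Lemma \ref{moments} is proved in Appendix I and
Lemma \ref{module} in Appendix II.

\subsection{Clearing the last column}

\begin{theorem}\label{thm}
Let $H_n(x)$, $h_n$ and $\phi_n$ be as in (\ref{ak}), (\ref{h}) and (\ref{phi}). Then for all
$n\ge0$,
\begin{equation}\label{short}
H_n(x)=h_0h_1\cdots h_{n-1}\;\phi_n(2-2x).
\end{equation}
\end{theorem}

\begin{proof}
Both sides are $1$ for $n=0$, so it suffices to prove for $n\ge1$ that
\[
H_n(x)=d_nH_{n-1}(x),\qquad\text{where}\quad
d_n=h_{n-1}\,\frac{\phi_n(\xi)}{\phi_{n-1}(\xi)} .
\]
Since $x$ is an indeterminate, $\xi$ and $\phi_{n-1}(\xi)$ are nonzero. Define
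\begin{equation}\label{rho}
F(z)=R_n(z)-\frac{R_n(\xi)}{R_{n-1}(\xi)}\,R_{n-1}(z),
\qquad \rho(z)=\frac{F(z)}{z-\xi}.
\end{equation}
The polynomial $F$ is monic of degree $2n+1$ and vanishes at $\xi$. Its lowest term is
$-\xi d_nz^n$, because $\phi_{n-1}(0)=h_{n-1}$. Hence $\rho$ is a polynomial of the form
\begin{equation}\label{shape}
\rho(z)=d_nz^n+\cdots+z^{2n}.
\end{equation}

By Lemma \ref{module} we can write $F=A(w)+(z-\xi)B(w)$ with polynomials $A$ and $B$. Setting
$z=\xi$ gives $A(w(\xi))=0$, so $A(w)$ is $w-w(\xi)$ times a polynomial in $w$. Moreover
\[
\frac{w-w(\xi)}{z-\xi}=z+\xi+3-\frac1{\xi z}=-\frac{v}{\xi}+\text{constant}.
\]
Therefore there are polynomials $p$ and $q$ with
\begin{equation}\label{pq}
\rho=p(w)+v\,q(w).
\end{equation}
The highest power of $z$ in $p(w)$ is even and the highest power in $v\,q(w)$ is odd, so these
cannot cancel. By (\ref{shape}), $p$ is monic of degree $n$, and $\deg q<n$.

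Write $p(w)=p_0+p_1w+\cdots+p_nw^n$, with $p_n=1$. The lowest term of $w^i\rho$ is $d_nz^{n-i}$, so
Lemma \ref{moments} and (\ref{pq}) give
\[
\sum_{j=0}^np_j\,a_{i+j}(x)=L\big(w^ip(w)\big)=L(w^i\rho)=
\begin{cases}0&\text{if }0\le i<n,\\ d_n&\text{if }i=n.\end{cases}
\]
Now add $p_j$ times column $j$ of the Hankel matrix to column $n$, for each $j<n$. The last column
becomes $(0,\ldots,0,d_n)^T$, and so $H_n(x)=d_nH_{n-1}(x)$.
\end{proof}

Both sides of (\ref{short}) are polynomials in $x$, so the identity holds at every complex $x$.

\subsection{The almost product form}

It remains to compare (\ref{short}) with (\ref{main}). Since $\xi+4=-2(x-3)$, the value
$\phi_n(\xi)$ is $(-1)^ng_n$ times the sum in (\ref{main}), where
\[
g_n=\frac{(2n+1)!\,(3n+2)!}{n!\,(4n+2)!}.
\]
We have $g_0=1$, and for $i\ge1$,
\[
g_i=\frac{(2i-1)!\,(3i+2)!}{(i-1)!\,(4i+1)!},\qquad
\frac{h_{i-1}}{g_{i-1}}=\frac{(6i-3)!\,(i-1)!}{(4i-1)!\,(3i-2)!}.
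\]
Thus the $i$-th factor of the product in (\ref{main}) is $h_{i-1}g_i/g_{i-1}$, and the product is
$h_0\cdots h_{n-1}g_n$. This gives the main theorem of \cite{ERR}.

\begin{theorem}\label{final}
The evaluation (\ref{main}) holds for all $n\ge0$ and all $x$.
\end{theorem}

\section{The differential equation and special values of $x$}\label{consequences}

The differential equation and the alternate evaluation in \cite[Theorems 1 and 10]{ERR} now follow
quickly.

\begin{corollary}
The polynomial $y=H_n(x)$ satisfies
\begin{equation}\label{de}
(x-1)(x-3)y''+\big(2(n+2)(x-3)+3\big)y'-3n(n+1)y=0,
\end{equation}
and
\begin{equation}\label{atone}
H_n(x)=h_0h_1\cdots h_n\sum_{i=0}^n
\frac{n!\,(4n+3)!!\,(3n+i+2)!\,(1-x)^i}{(3n+2)!\,i!\,(n-i)!\,(4n+2i+3)!!}.
\end{equation}
\end{corollary}

\begin{proof}
The sum in (\ref{main}) is ${}_2F_1\big(-n,3n+3;\frac32;\frac{3-x}{2}\big)$, and (\ref{de}) is its
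hypergeometric equation written in the variable $x$. If $H_n(x)=\sum_i b_i(1-x)^i$, then (\ref{de})
says that
\[
(i+1)(4n+2i+5)\,b_{i+1}=(n-i)(3n+i+3)\,b_i .
\]
Since $b_0=h_0\cdots h_{n-1}\phi_n(0)=h_0\cdots h_n$, we obtain (\ref{atone}).
\end{proof}

Formulas (\ref{main}) and (\ref{atone}) reduce to products at $x=3$ and $x=1$, respectively. The two
other product evaluations found in \cite{ERR} are at $x=\frac32$ and $x=\frac34$, that is, at
$\xi=-1$ and $\xi=\frac12$. They are accounted for by (\ref{short}) and the next corollary, in which
$(a)_k=a(a+1)\cdots(a+k-1)$.

\begin{corollary}
For $n\ge0$,
\[
\phi_n(-1)=3^{3n+1}\big(\tfrac23\big)_{2n+1}\frac{(2n+1)!}{(4n+2)!},\qquad
\phi_n(\tfrac12)=\frac{2^{3n+2}}{3}\big(n+\tfrac32\big)_{2n+1}\frac{(2n+1)!}{(4n+2)!}.
\]
\end{corollary}

\begin{proof}
The left side of (\ref{coef}) in Appendix II is the residue of $(cs-bs^2+s^3)^{-2n-2}\,ds$ at $s=0$.
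For $b=c=3$, the substitution $u=1-(1-s)^3$ turns it into $\frac13[u^{2n+1}](1-u)^{-2/3}$. For $b=3$
and $c=2$, the substitution $u=1-(1-s)^2$ turns it into $\frac12[u^{2n+1}](1-u)^{-n-3/2}$. Now apply
the binomial theorem and compare with the right side of (\ref{coef}).
\end{proof}

\section{Remarks}\label{remarks}

The polynomials $a_k(x)$ and the formula (\ref{main}) are due to \cite{ERR}, and we used that
formula to define $\phi_n$. Several devices in the proof also have a history.

Finding $H_n/H_{n-1}$ from a monic orthogonal polynomial, here $p$, is standard \cite{K99,Szego}.
The quotient (\ref{rho}) is modeled on Christoffel's formula \cite[Theorem 2.5]{Szego}. The
difference is that we divide by a linear factor in $z$, whereas orthogonality is in the variable
$w$.

The substitution $y=1/w=z/(1+z)^3$ was applied to Hankel determinants by Gessel and Xin
\cite[Section 4]{GX}. Its inverse is the series
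$z=\sum_{k\ge1}\frac1{2k+1}\binom{3k}{k}y^k$ that counts ternary trees, and Lemma \ref{module} says
that the $R_n$ are remainders of Pad\'e approximants to this series. Tamm \cite{Tamm} showed that
the continued fraction of $1+z$ is a case of Gauss's continued fraction (see also \cite{GX}), so a
hypergeometric form for these remainders is to be expected. The use of sums of residues to
construct Pad\'e approximants goes back to Hermite and Mahler; see \cite{BMO} for the case of
binomial functions.

The closest step in \cite{ERR} is the proof of the third identity in Section 4 of that paper. It
uses the existence of Pad\'e approximants to $2z-1$ to obtain one relation needed for (\ref{de}).
Our proof is shorter because it works with the remainder, written as a polynomial in $z$. By
Theorem \ref{thm}, this polynomial is the determinant itself, apart from a constant and a power
of $z$.

\section{Additional results on Hankel determinants}\label{additional}

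The same polynomial $\rho$ can be used when the denominator $1+\xi z/2$ in $L$ is replaced by a
quadratic.

\begin{theorem}\label{general}
Let $\tilde a_k=[z^k]\,(1+z)^{3k+2}/D(z)$, where $D(z)=1+\beta z+\gamma z^2$. Then, as polynomials
in $\beta$ and $\gamma$,
\[
\det[\tilde a_{i+j}]_{0\le i,j\le n}
=h_0\cdots h_{n-1}\,(1+2\gamma)^n\,\phi_n\!\left(\frac{2\beta-7\gamma}{1+2\gamma}\right).
\]
\end{theorem}

\begin{proof}
Work over $\mathbb{Q}(\beta,\gamma)$ with $\xi=(2\beta-7\gamma)/(1+2\gamma)$, and for $n\ge1$ define
$v$, $\rho$ and $d_n$ from $\xi$ as before. Put $\tilde L(f)=[z^0]\,f(z)(1+z)^2/D(z)$ and
\[
\tilde v=\frac{(1-2z)D(z)}{z}=\frac1z+(\beta-2)+(\gamma-2\beta)z-2\gamma z^2 .
\]
As in Appendix I, $\tilde L(w^k)=\tilde a_k$ and $\tilde L(\tilde vw^k)=0$. Since
$\tilde v+2\gamma w=(1+2\gamma)v+\text{constant}$, equation (\ref{pq}) becomes
$\rho=\tilde p(w)+\tilde v\,\tilde q(w)$ with $\deg\tilde p\le n$ and $\deg\tilde q<n$.

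Let $\kappa$ be the coefficient of $w^n$ in $\tilde p$, and $\mu$ that of $w^{n-1}$ in $\tilde q$.
The coefficients of $z^{-n}$ and $z^{2n}$ in $\rho$ give $\kappa+\mu=0$ and $\kappa-2\gamma\mu=1$.
Hence $(1+2\gamma)\tilde p$ is monic of degree $n$, and the corresponding column operation leaves
the last column $(0,\ldots,0,(1+2\gamma)d_n)^T$. The result follows by induction on $n$.
\end{proof}

Differential equations for the following two determinants are stated, with the proofs omitted, in
\cite[Theorems 6 and 7]{ERR}.

\begin{example}
The $(3,0)$-case, later treated in \cite{ERR30}, has entries $\sum_{m=0}^k\binom{3k-m}{k-m}x^m$.
Here $D=(1+z)(1+z-xz)$, and the determinant is
\[
h_0\cdots h_{n-1}\,(3-2x)^n\,\phi_n\!\left(\frac{5x-3}{3-2x}\right).
\]
\end{example}

\begin{example}
For the entries $\sum_{m=0}^k\binom{3k-2m}{k-m}x^m$ we have $D=(1+z)^2-xz$, and the determinant is
\[
h_0\cdots h_{n-1}\,3^n\,\phi_n\!\left(-1-\frac{2x}{3}\right).
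\]
\end{example}

\section{Appendix I: The $a_k(x)$ as constant terms}

\begin{proof}[Proof of Lemma \ref{moments}]
Summing a geometric series, and using $1+z-xz=1+\xi z/2$, we find
\[
a_k(x)=[z^k]\,(1+z)^{3k+1}\sum_{m\ge0}\Big(\frac{xz}{1+z}\Big)^m
=[z^k]\,\frac{(1+z)^{3k+2}}{1+\xi z/2}=L(w^k).
\]
Since $dw/dz=-(1+z)^2(1-2z)/z^2$ and a derivative has no residue,
\[
L(vw^k)=[z^0]\;w^k\,\frac{(1+z)^2(1-2z)}{z}
=-[z^{-1}]\,\frac{d}{dz}\,\frac{w^{k+1}}{k+1}=0.\qedhere
\]
\end{proof}

\section{Appendix II: A sum of three residues}

\begin{proof}[Proof of Lemma \ref{module}]
For complex numbers $b$ and $c\ne0$, the binomial series gives
\[
(c-bs+s^2)^{-2n-2}=\sum_{k\ge0}\binom{2n+1+k}{k}\frac{s^k(b-s)^k}{c^{2n+2+k}} .
\]
Only the terms $k=n+1+i$ with $0\le i\le n$ contain $s^{2n+1}$, and they contribute
\[
(-1)^{n-i}\,\frac{(3n+i+2)!}{(2n+1)!\,(n-i)!\,(2i+1)!}\;\frac{b^{2i+1}}{c^{3n+3+i}} .
\]
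By (\ref{phi}), therefore,
\begin{equation}\label{coef}
[s^{2n+1}]\,(c-bs+s^2)^{-2n-2}
=\binom{4n+2}{2n+1}\frac{b}{c^{3n+3}}\;\phi_n\!\left(\frac{b^2-4c}{c}\right).
\end{equation}
For $b=2$ and $c=1$ the left side is $[s^{2n+1}](1-s)^{-4n-4}=\binom{6n+4}{2n+1}$. This gives
$\phi_n(0)=h_n$.

By repeated use of $z^3=-1+(w-3)z-3z^2$ we can write
\begin{equation}\label{ABC}
R_n(z)=A_n(w)+zB_n(w)+z^2C_n(w)
\end{equation}
with polynomials $A_n,B_n,C_n$ over $\mathbb{Q}$. We must show that $C_n=0$.

Fix a complex number $\omega\ne0,\frac{27}{4}$. The cubic $t^3-\omega t+\omega$ then has distinct
roots $t_1,t_2,t_3$, with $t_1+t_2+t_3=0$ and $t_1t_2t_3=-\omega$. The numbers
$z_j=t_j-1=t_j^3/\omega$ are distinct and nonzero, and $w(z_j)=\omega$. Since the $t_j$ are nonzero
and have sum zero, there are distinct numbers $\alpha_1,\alpha_2,\alpha_3$ with
\[
\alpha_2-\alpha_3=t_1,\qquad \alpha_3-\alpha_1=t_2,\qquad \alpha_1-\alpha_2=t_3 .
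\]
Consider the rational function
\[
\big((s-\alpha_1)(s-\alpha_2)(s-\alpha_3)\big)^{-2n-2}.
\]
Its residue at $\alpha_1$ is $[s^{2n+1}]\big((s+t_3)(s-t_2)\big)^{-2n-2}$. This is the left side of
(\ref{coef}) with $b=t_2-t_3=z_2-z_3$ and $c=-t_2t_3=\omega/t_1$. For these values,
\[
\frac{b^2-4c}{c}=\frac{(t_2+t_3)^2}{c}=\frac{t_1^3}{\omega}=z_1,
\qquad \frac1{c^3}=\frac{z_1}{\omega^2},
\]
so the residue equals $\binom{4n+2}{2n+1}\,\omega^{-2n-2}\,(z_2-z_3)R_n(z_1)$. The other two residues
are obtained by permuting the indices cyclically. The function is $O(s^{-2})$ at infinity, so the
three residues have sum zero:
\[
(z_2-z_3)R_n(z_1)+(z_3-z_1)R_n(z_2)+(z_1-z_2)R_n(z_3)=0 .
\]
When we substitute (\ref{ABC}), the terms in $A_n(\omega)$ and $B_n(\omega)$ cancel, leaving
\[
(z_1-z_2)(z_1-z_3)(z_2-z_3)\,C_n(\omega)=0 .
\]
Thus $C_n(\omega)=0$ for infinitely many $\omega$, and $C_n=0$.
\end{proof}

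\end{document}
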